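\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\w}{\omega}
\newcommand{\s}{\sigma}
\newcommand{\omck}{\omega_1^{\textup{CK}}}
\newcommand{\leT}{\le_{\textup{T}}}
\newcommand{\nleT}{\nleq_{\textup{T}}}
\newcommand{\geT}{\ge_{\textup{T}}}
\newcommand{\eqT}{\equiv_{\textup{T}}}
\newcommand{\leh}{\le_{\textup{h}}}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\rest}{\!\upharpoonright\!}
\newcommand{\OO}{\mathcal O}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\KK}{\mathcal K}
\newcommand{\RR}{\mathcal R}
\newcommand{\II}{\mathcal I}
\newcommand{\CC}{\mathcal C}
\newcommand{\AAA}{\mathcal A}
\newcommand{\dega}{\mathbf a}
\newcommand{\cero}{\mathbf 0}
\DeclareMathOperator{\Inv}{Inv}

\title{Relative to any set outside an ideal}
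\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a countable Turing ideal, strictly larger than the ideal of hyperarithmetic sets, whose complement is a degree spectrum, and we find the optimal upper bound for such ideals. The complement of the cone below a non-hyperarithmetic degree can be a degree spectrum too. We also determine exactly which initial segments of the hyperarithmetic hierarchy are complements of degree spectra.
\end{abstract}

\maketitle

\section{Introduction}

Greenberg, Montalb\'an and Slaman \cite{GMS13} established the following higher analogue of a theorem of Slaman \cite{Sla98} and Wehner \cite{Weh98}.

\begin{theorem}\label{thm_GMS}
Some countable structure has a copy computable in each non-hyperarithmetic set, and yet has no hyperarithmetic copy.
\end{theorem}

Say that a countable structure \emph{omits} a set $X\subseteq\w$ if $X$ computes no copy of it. The sets which are not omitted form the \emph{degree spectrum} of the structure. We call a class of sets \emph{omissible} if it is the complement of a degree spectrum. An \emph{ideal} is a nonempty class of sets closed under join and closed downwards under Turing reducibility. So Theorem~\ref{thm_GMS} says that the hyperarithmetic sets form an omissible ideal, and Slaman and Wehner had shown the same for the computable sets.

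Several other ideals have been examined. Kalimullin showed that the cone below a low or c.e.\ degree is omissible \cite{Kal07,Kal08a}, and that some lower cone is not \cite{Kal08b}. Andrews, Cai, Kalimullin, Lempp, Miller and Montalb\'an \cite{ACK} found further cones of both kinds; in particular, the cone below $\cero^{(n)}$ is not omissible for $2\le n<\w$. Recently Harrison-Trainor \cite{HT} proved that the ideal of arithmetic sets is omissible.

All of these omissible ideals consist of hyperarithmetic sets. To our knowledge, no co-countable degree spectrum was known to miss a non-hyperarithmetic degree, so that the spectrum of Theorem~\ref{thm_GMS} might have been the least co-countable one. It is asked in \cite{GMS13} which other countable ideals are omissible. Our main theorem provides ideals larger than that of Theorem~\ref{thm_GMS}. Here $\OO$ is Kleene's complete $\Pi^1_1$ set, and $\leh$ is hyperarithmetic reducibility.

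\begin{theorem}\label{thm_main}
There is a countable ideal which properly contains the hyperarithmetic sets and whose complement is a degree spectrum. Indeed, for every $Z\leh\OO$ there is such an ideal containing a set $X$ with $Z\leT X\oplus\OO$.
\end{theorem}

The restriction on $Z$ cannot be weakened.

\begin{theorem}\label{thm_bound}
Let $\CC$ be a countable omissible class. Then some set $Z\leh\OO$ computes every member of $\CC$. Each member of $\CC$ is hyperarithmetic or has the hyperdegree of $\OO$.
\end{theorem}

Given $Z\leh\OO$, Theorem~\ref{thm_main} applied to $(Z\oplus\OO)'$ yields an omissible ideal which $Z$ does not bound. So there is no largest countable omissible ideal, and no least co-countable spectrum.

The authors of \cite{GMS13} also ask whether all degrees with an omissible lower cone are hyperarithmetic, and note that no upper bound on these degrees is known. Theorem~\ref{thm_bound} supplies a bound. The next theorem answers the question in the negative, and shows that the bound is optimal for cones as well.

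\begin{theorem}\label{thm_cones}\
\begin{enumerate}
\item The cone below any hyperarithmetic hyperimmune-free degree is omissible.
\item For every $Z\leh\OO$ there is a degree $\dega$ such that $\dega\vee\cero''$ computes $Z$ and the cone below $\dega$ is omissible.
\end{enumerate}
\end{theorem}

We then find all the levels of the hyperarithmetic hierarchy at which the analogue of Theorem~\ref{thm_GMS} holds. For $1\le\lambda\le\omck$, let
\[ \II_\lambda=\{X \,:\, X\leT\emptyset^{(\beta)}\text{ for some }\beta<\lambda\}. \]

\begin{theorem}\label{thm_levels}
The ideal $\II_\lambda$ is omissible if and only if $\lambda\in\{1,2,\w\}$ or $\lambda=\w^\gamma$ for a limit ordinal $\gamma$.
\end{theorem}

Thus the next omissible level after the arithmetic sets is $\II_{\w^\w}$. In particular Harrison-Trainor's theorem has no analogue at $\w\cdot2$ or at $\w^2$, although its main tool, unfriendly jump inversion, has been extended to the transfinite by Andrews, Gonzalez and Zhu \cite{AGZ}. The cases $\lambda\le\w$ of Theorem~\ref{thm_levels} are the results quoted above, and the remaining positive cases follow directly from the method of \cite{GMS13}. Our contribution is the negative half, whose main interest is at limit $\lambda$, where $\II_\lambda$ is not a cone. It comes from a closure property of arbitrary omissible ideals.

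\begin{theorem}\label{thm_closure}
Let $\II$ be a countable omissible ideal, and let $\beta$ be an infinite computable ordinal. If $\emptyset^{(\beta)}\in\II$, then $X^{(\beta\cdot\w)}\in\II$ for all $X\in\II$.
\end{theorem}

We do not obtain a description of all omissible ideals, or of all omissible cones. For instance, we do not know whether the cone below a sufficiently generic hyperarithmetic set is omissible. Theorem~\ref{thm_GMS} can be witnessed by a linear ordering \cite{GMS13}, and we do not know whether Theorem~\ref{thm_main} can.

For the standard facts of higher recursion theory used below, see \cite{Sacks}.

\section{Beyond the hyperarithmetic degrees}

This section is devoted to Theorem~\ref{thm_main}.

\subsection{Discussion}

Our ideal will be generated by the sets $X^{(\beta)}$, for $\beta<\omck$, where $X$ is a suitable non-hyperarithmetic set. The jump inversion of \cite{GMS13} reduces the problem to the following one. Given an iterate $B$ of the jump of $\emptyset$, find a graph which $X\oplus B$ cannot compute, but which every $Y$ outside the ideal can compute with the help of $B$. Wehner's graph relative to $X\oplus B$ will not do, since $Y$ has no access to $X$.

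Instead we describe $X$ by a $\Pi^1_1$ tree whose other paths are all hyperarithmetic. This gives $\Pi^1_1$ trees $T_e$ which capture the sets computable in $X\oplus B$. The oracle $Y$ writes its own bits into a structure, in such a way that a bit affects the isomorphism type only if the preceding bits form a string on $T_e$. If $Y$ leaves $T_e$ then, as in Wehner's construction, only finitely much of $Y$ is recorded, and closing under finite changes removes the dependence on $Y$.

To diagonalise, we need $X\oplus B$ to read these bits off any copy which it computes. One would expect this to take many jumps. But a device of Turetsky's \cite{Tur20} forces the copy to disclose the bits outright, provided that $X$ is hyperimmune-free relative to $B$.

\subsection{The proof}

We use a family of graphs, jump inversion, and a $\Pi^1_1$ tree. We state what we need of each, deduce the theorem, and then supply the constructions.

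Say that $X$ is \emph{dominated over $B$} if every function computable in $X\oplus B$ is bounded by a $B$-computable function. We write $[T]$ for the set of infinite paths of a tree $T$.

\subsubsection{The graphs}

\begin{theorem}\label{thm_graphs}
Let $T\subseteq2^{<\w}$ be a $\Pi^1_1$ tree with countably many paths. There are graphs $G_B$, for $B\in2^\w$, and a total Turing functional $\Phi$, such that $\Phi(Y,B)$ is always a graph, and:
\begin{enumerate}
\item if $Y\nleT X\oplus B$ for all $X\in[T]$, then $\Phi(Y,B)\cong G_B$;
\item if $X\in[T]$ is dominated over $B$, then $X\oplus B$ computes no copy of $G_B$.
\end{enumerate}
\end{theorem}

\subsubsection{Jump inversion}

Let $Z_{(\alpha)}$ be $Z^{(\alpha)}$ for finite $\alpha$, and $Z^{(\alpha+1)}$ for infinite~$\alpha$. Throughout, $2\alpha$ is the ordinal product, so $2\alpha=\alpha$ for limit $\alpha$. We quote \cite[Theorem~2.2]{GMS13}, which builds on \cite{GHK}.

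\begin{theorem}\label{thm_inversion}
There are a computable ill-founded linear ordering $\delta^*$ with well-founded part $\omck$, an extension of the sequence $\seq{\emptyset_{(2\alpha)}}$ to all $\alpha\in\delta^*$, and structures $G^{-\alpha}$, for graphs $G$ on $\w$ and $\alpha\in\delta^*$, such that:
\begin{enumerate}
\item if $\alpha<\omck$ and $Y$ computes a copy of $G^{-\alpha}$, then $Y_{(2\alpha)}$ computes a copy of~$G$;
\item if $\alpha\in\delta^*\setminus\omck$, then the isomorphism type of $G^{-\alpha}$ does not depend on $G$;
\item for each total functional $\Phi$ there is a functional $\Psi$ such that $\Phi(Y,\emptyset_{(2\alpha)})\cong G$ implies $\Psi(Y,\alpha)\cong G^{-\alpha}$, for all $Y$, $G$ and $\alpha\in\delta^*$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor_union}
Let $T$ be as in Theorem~\ref{thm_graphs}, and let $\w\le\lambda\le\omck$. There is a structure $\AAA$ such that:
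\begin{enumerate}
\item $Y$ computes a copy of $\AAA$ if $Y\nleT X\oplus\emptyset_{(2\alpha)}$ for all $X\in[T]$ and $\alpha<\lambda$;
\item $\AAA$ omits $Y$ if there are $X\in[T]$ and $\alpha<\lambda$ such that $Y_{(2\alpha)}\leT X\oplus\emptyset_{(2\alpha)}$ and $X$ is dominated over $\emptyset_{(2\alpha)}$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $\lambda<\omck$, let $D$ be the initial segment of $\delta^*$ of type $\lambda$; otherwise let $D=\delta^*$. In either case $D$ is computable. Let $H_\alpha=G_{\emptyset_{(2\alpha)}}$, and let $\AAA$ be the disjoint union of the structures $H_\alpha^{-\alpha}$ for $\alpha\in D$, each named by a unary predicate.

For $Y$ as in (1) we have $\Psi(Y,\alpha)\cong H_\alpha^{-\alpha}$ for all $\alpha\in D$. This follows from Theorem~\ref{thm_graphs}(1) when $\alpha<\lambda$, and from Theorem~\ref{thm_inversion}(2) otherwise. Part (2) follows from Theorems \ref{thm_inversion}(1) and~\ref{thm_graphs}(2).
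\end{proof}

\subsubsection{The tree}

\begin{proposition}\label{prop_tree}
For every $Z\leh\OO$ there are a $\Pi^1_1$ tree $T\subseteq2^{<\w}$ and $X\in[T]$ such that:
\begin{enumerate}
\item every other path of $T$ is hyperarithmetic;
\item $Z\leT X\oplus\OO$;
\item for every $\beta<\omck$ there is some $\alpha<\omck$ such that
\begin{equation}\label{eq_good}\tag{$*$}
(X^{(\beta)})_{(2\alpha)}\leT X\oplus\emptyset_{(2\alpha)}\quad\text{and}\quad X\text{ is dominated over }\emptyset_{(2\alpha)}.
\end{equation}
\end{enumerate}
\end{proposition}

\subsubsection{The proof of Theorem~\ref{thm_main}}

We may assume that $Z\geT\OO'$. Take $T$ and $X$ from Proposition~\ref{prop_tree}. By (2), $X$ is not hyperarithmetic. So
\[ \II=\{Y \,:\, Y\leT X^{(\beta)}\text{ for some }\beta<\omck\} \]
is a countable ideal which properly contains the hyperarithmetic sets. Let $\AAA$ be given by Corollary~\ref{cor_union} for $T$ and $\lambda=\omck$.

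The ideal $\II$ contains every path of $T$, and contains $\emptyset_{(2\alpha)}$ for all $\alpha<\omck$. Hence every $Y\notin\II$ computes a copy of $\AAA$. If $Y\leT X^{(\beta)}$, then \eqref{eq_good} and Corollary~\ref{cor_union}(2) show that $\AAA$ omits $Y$. So the spectrum of $\AAA$ is the complement of $\II$. \qed

\subsection{Building the graphs}

We turn to Theorem~\ref{thm_graphs}. Say that a set \emph{enumerates} a relational structure $\MM$ if $\MM$ has a copy whose universe and relations are uniformly c.e.\ in that set.

Suppose that $\MM$ has infinitely many elements and infinitely many true facts $R(\bar a)$. Form $\MM^+$ by naming the universe of $\MM$ with a predicate, adding a new element $w$ for each true fact $R(\bar a)$, and replacing that fact by $R^+(\bar a,w)$. An enumeration of $\MM$ uniformly computes a copy of $\MM^+$ on $\w$, and each copy of $\MM^+$ enumerates $\MM$. Now apply the usual effective coding of structures by graphs (see \cite{HKSS}). We obtain a graph $G(\MM)$, whose isomorphism type depends only on that of $\MM$, such that an enumeration of $\MM$ uniformly computes a copy of $G(\MM)$, and each copy of $G(\MM)$ enumerates $\MM$. So it suffices to work with enumerations.

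Fix $B$. All the constructions below are uniform in $B$.

\subsubsection{Hiding one bit}

Let $\varphi_j$ be the partial $B$-computable function with index~$j$. Let $s_{j,0}=0$. If $s_{j,k}$ is defined and $\varphi_j(s_{j,k})$ converges, let $s_{j,k+1}$ be the least number greater than $s_{j,k}$, than $\varphi_j(s_{j,k})$, and than the running time of this computation. The relation $s_{j,k}=s$ is $B$-computable, and $s_{j,k}\ge k$. Call $j$ \emph{unbounded} if $s_{j,k}$ is defined for all $k$. This is the case if $\varphi_j$ is total.

Let $S\subseteq\w^{<\w}$ be a nonempty tree, and let $S(n)=S\cap\w^n$. For finite $F\subseteq S(n+1)$, let $\pi(F)$ be the set of strings in $S(n)$ which have an odd number of children in $F$. Note that $\pi$ preserves symmetric differences. For $j<\w$ and $b<2$ we define a structure $\KK(S,j,b)$.
\begin{itemize}
\item Its elements are the pairs $(n,F)$ with $F\subseteq S(n)$ finite. Unary predicates give the \emph{level} $n$. The elements $(n,\emptyset)$ form the \emph{spine}.
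\item A binary relation says that $(n,\pi(F))$ is the \emph{parent} of $(n+1,F)$.
\item There are two elements of level $0$. The predicate $P_b$ holds of $(0,\emptyset)$ only, and $P_{1-b}$ holds of $(0,\{\seq{}\})$ only.
\item For each $k$ there is a unary predicate $L_k$. It holds of the elements of the spine if and only if $k=0$ or $s_{j,k-1}$ is defined. It holds of the other elements if and only if $s_{j,k+1}$ is defined.
\end{itemize}
If $S\leT B$ then $B$ enumerates this structure, uniformly. Coding the paths of a tree by automorphisms in this manner goes back to Makkai \cite{Mak81}. Combining it with distinguished elements which stay ahead in their labels is the idea of Turetsky \cite{Tur20}; see also \cite{DKL}.

A \emph{thread} is a finite or infinite sequence $a_0,a_1,\dots$ in which $a_n$ has level $n$ and is the parent of $a_{n+1}$.

\begin{lemma}\label{lem_bit}\
\begin{enumerate}
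\item If $S$ is well-founded, then the first element of any infinite thread of $\KK(S,j,b)$ satisfies $P_b$.
\item If $S$ is ill-founded and $j$ is unbounded, then $\KK(S,j,0)\cong\KK(S,j,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\seq{(n,F_n)}$ is an infinite thread, then each string in $F_n$ has a child in $F_{n+1}$. So if $F_0\ne\emptyset$ then $S$ has a path. This proves (1).

For (2), let $f\in[S]$. The map $(n,F)\mapsto(n,F\mathbin{\triangle}\{f\rest n\})$ is a bijection which preserves levels and parents, and exchanges the two elements of level $0$. As $j$ is unbounded, every $L_k$ holds of every element.
\end{proof}

\begin{lemma}\label{lem_read}
Let $X$ be dominated over $B$. Suppose that $X\oplus B$ enumerates structures $\KK_m\cong\KK(S_m,j_m,b_m)$ uniformly in $m<\w$, and computes $m\mapsto j_m$. Then there are an unbounded $j$ and an $X\oplus B$-computable function $d\colon\{m: j_m=j\}\to2$ such that $d(m)=b_m$ whenever $j_m=j$ and $S_m$ is well-founded.
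\end{lemma}

\begin{proof}
If $s_{j_m,k}$ is defined, let the \emph{$k$-guess} for $m$ be the first thread $a_0,\dots,a_k$ found in $\KK_m$ all of whose elements satisfy $L_k$ and $L_{k+1}$. The spine shows that there is one.

Say that $m$ \emph{changes at} $k\ge1$ if $s_{j_m,k}$ is defined and the $k$-guess for $m$ does not extend the $(k-1)$-guess. In that case two distinct elements of the same level satisfy $L_k$. One of them is off the spine, so $s_{j_m,k+1}$ is defined. Hence
\[ g(s)=\max\big(\{0\}\cup\{s_{j_m,k+1} \,:\, m\le s,\ s_{j_m,k}=s,\text{ and $m$ changes at }k\}\big) \]
is a total $X\oplus B$-computable function. Choose $j$ such that $\varphi_j$ is total and $\varphi_j\ge g$.

Let $j_m=j$ and $k>m$. Then $m\le s_{j,k}$ and $s_{j,k+1}>\varphi_j(s_{j,k})\ge g(s_{j,k})$, so $m$ does not change at $k$. Therefore the $m$-guess for $m$ extends to an infinite thread. Let $d(m)$ be the $i<2$ such that the first element of this guess satisfies $P_i$, and apply Lemma~\ref{lem_bit}(1).
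\end{proof}

\subsubsection{The proof of Theorem~\ref{thm_graphs}}

Let $\seq{\Phi_e}$ list the Turing functionals, and let $\Gamma_e(X)$ be the partial function $n\mapsto\Phi_e(X\oplus B;\seq{e,n})$. Call $e$ \emph{total} if $\Gamma_e(X)\in2^\w$ for all $X\in2^\w$. By compactness this is arithmetic in $B$. Let $T_e$ be empty if $e$ is not total, and otherwise let
\[ T_e=\{\tau\in2^{<\w} \,:\, \tau\subseteq\Gamma_e(\s)\text{ for some $\s\in T$ with }|\s|\ge|\tau|\}. \]
For total $e$, compactness gives $[T_e]=\{\Gamma_e(X):X\in[T]\}$. The relation $\tau\in T_e$ is $\Pi^1_1$ in the variables $\tau$, $e$ and $B$. So there are nonempty trees $S_{e,\tau}\subseteq\w^{<\w}$, uniformly computable in $B$, such that $S_{e,\tau}$ is well-founded exactly when $\tau\in T_e$.

For $W\in2^\w$, let $b_\tau(W)$ be $1$ if $\tau1\subset W$, and $0$ otherwise. The \emph{row} $\RR_{j,e}(W)$ is the disjoint union of the structures
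\[ \KK(S_{e,\tau},j,b_\tau(W)),\qquad\text{for $\tau\in2^{<\w}$ such that $s_{j,|\tau|}$ is defined,} \]
each named by a unary predicate $Q_{j,e,\tau}$. Let $\MM(Y)$ be the disjoint union of infinitely many copies of $\RR_{j,e}(\rho Y)$ for each $j,e<\w$ and $\rho\in2^{<\w}$, with an equivalence relation whose classes are the rows. Here $\rho Y$ is the concatenation. For all $Y$ and $B$, the set $Y\oplus B$ uniformly enumerates $\MM(Y)$. So there is a total functional $\Phi$ with $\Phi(Y,B)\cong G(\MM(Y))$.

We claim that if $W\notin[T_e]$, then there is an $n$ such that $\RR_{j,e}(W')\cong\RR_{j,e}(W)$ for all $W'\supset W\rest n$. Note that for such $W'$, if $b_\tau(W')\ne b_\tau(W)$ then $\tau\supseteq W\rest n$. If $j$ is not unbounded, choose $n$ with $s_{j,n}$ undefined; then the two rows are equal. If $j$ is unbounded, choose $n$ with $W\rest n\notin T_e$. Then $S_{e,\tau}$ is ill-founded for all $\tau\supseteq W\rest n$, and Lemma~\ref{lem_bit}(2) applies.

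Call $Y$ \emph{free} if $Y\nleT X\oplus B$ for all $X\in[T]$. Free sets exist because $[T]$ is countable. If $Y$ is free then no $\rho Y$ is a path of any $T_e$. So if $Y$ and $Y'$ are both free, the claim shows that each row of $\MM(Y)$ is isomorphic to a row of $\MM(Y')$, and conversely. Every row is repeated infinitely often, so $\MM(Y)\cong\MM(Y')$. Fix a free $Y$ and let $G_B=G(\MM(Y))$. This gives (1).

For (2), let $X\in[T]$ be dominated over $B$, and suppose that $X\oplus B$ enumerates $\MM(Y)$. For each $j$ and $e$, select the row of the first element which is seen to satisfy $Q_{j,e,\seq{}}$. It is a copy of $\RR_{j,e}(\rho_{j,e}Y)$ for some string $\rho_{j,e}$. The components of the selected rows are indexed by an infinite $B$-c.e.\ set of triples $(j,e,\tau)$, so Lemma~\ref{lem_read} applies to them. We get an unbounded $j$, and a total $X\oplus B$-computable function $d$ with values in $\{0,1\}$, such that
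\[ d(e,\tau)=b_\tau(\rho_{j,e}Y)\qquad\text{whenever }\tau\in T_e. \]

Define $W_e\in2^\w$ by $W_e(n)=d(e,W_e\rest n)$. If $W_e\in[T_e]$, then induction on $n$ shows that $W_e=\rho_{j,e}Y$, which is impossible as $Y$ is free. So $W_e\notin[T_e]$ for all $e$.

On the other hand, $X\oplus B$ computes $\seq{e,n}\mapsto W_e(n)$, and by domination it does so within a $B$-computable time bound. Modify the program so that it outputs $0$ if it has not produced a bit within that bound, and let $e$ be an index of the modified program. Then $e$ is total and $W_e=\Gamma_e(X)\in[T_e]$, a contradiction. \qed

\subsection{Building the tree}

It remains to prove Proposition~\ref{prop_tree}. We begin in Baire space.

\begin{lemma}\label{lem_singleton}
For every $Z\leh\OO$ there is a $\Pi^1_1$ tree $S\subseteq\w^{<\w}$ which has exactly one path $f$, and for which $f\geT Z\oplus\OO$.
\end{lemma}

\begin{proof}
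Fix a computable tree $R\subseteq\w^{<\w}$ such that the set $U_0$ of strings which do not extend to a path of $R$ is $\Pi^1_1$-complete. Call a set $U$ of strings \emph{closed} if it contains every string outside $R$, and contains every string all of whose children it contains. Then $U_0$ is the least closed set.

Let $H_0$ be an iterate of the jump of $U_0$, along a $U_0$-computable ordinal, which computes $Z$. There is an arithmetic formula $\psi$ such that $H_0$ is the only $H$ satisfying $\psi(U_0,H)$. So $(U_0,H_0)$ is the only pair $(U,H)$ such that $U\subseteq U_0$, $U$ is closed, and $\psi(U,H)$ holds.

The last two conditions are arithmetic. Adjoining least Skolem functions, we get a computable tree whose paths are triples $(U,H,g)$, with exactly one path for each pair satisfying these two conditions. Let $S$ consist of those nodes of this tree which put only elements of $U_0$ into $U$.
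\end{proof}

A \emph{perfect tree} is a map $P\colon2^{<\w}\to2^{<\w}$ which preserves extension and incomparability. Its \emph{stem} is $P(\seq{})$, its \emph{paths} are the sets $P(G)=\bigcup_nP(G\rest n)$ for $G\in2^\w$, and its \emph{subtrees} are the perfect trees whose range is contained in that of $P$. Let $P^k$ be the subtree $\rho\mapsto P(0^k1\rho)$.

\begin{lemma}\label{lem_scheme}
Let $S\subseteq\w^{<\w}$ be a tree with a unique path $f$. Let $\seq{P_\s}_{\s\in S}$ be perfect trees such that $P_{\s k}$ is always a subtree of $(P_\s)^k$. Let $T$ be the set of initial segments of their stems, and let $X$ be the union of the stems of the trees $P_{f\rest n}$.

Then $X$ is a path of $T$ and of each $P_{f\rest n}$, and every other path of $T$ is $P_\s(0^\w)$ for some $\s\in S$. If $D$ computes $P_\s$ uniformly for $\s\in S$, then $f\leT X\oplus D$.
\end{lemma}

\begin{proof}
The first assertion is clear, and $f(n)$ is the unique $k$ with $P_{f\rest n}(0^k1)\subset X$.

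Let $Y\in[T]$ differ from every $P_\s(0^\w)$. It extends the stem of $P_{\seq{}}$. Suppose that it extends the stem of $P_\s$. Incomparable nodes of $S$ give incomparable stems, so each longer initial segment of $Y$ is an initial segment of the stem of some $P_\rho$ with $\rho\supsetneq\s$. Thus $Y$ is a path of $P_\s$, and so extends $P_\s(0^k1)$ for some $k$. For long initial segments we must then have $\rho\supseteq\s k$. Hence $\s k\in S$, and $Y$ extends the stem of $P_{\s k}$. Iterating, we get a path of $S$. This path is $f$, so $Y=X$.
\end{proof}

We use two classical constructions.
\begin{itemize}
\item (Miller and Martin \cite{MM68}.) Given $e$ and a $B$-computable perfect tree, $B''$ can find an index of a $B$-computable perfect subtree such that $\Phi_e(X\oplus B)$ is either partial for all its paths $X$, or total and bounded by one $B$-computable function for all its paths $X$. By fusion, every $B$-computable perfect tree has a $B''$-computable perfect subtree whose paths are all dominated over $B$.
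\item (MacIntyre \cite{Mac77}; this is the forcing proof of transfinite jump inversion.) For computable $\alpha$ and $B=\emptyset^{(\alpha+1)}$, there is a $B$-computable perfect tree of generic sets $G$, each satisfying $G^{(\alpha+1)}\eqT G\oplus B$.
\end{itemize}
Call a perfect tree \emph{$\beta$-good} if there is some $\alpha<\omck$ such that \eqref{eq_good} holds for all its paths $X$.

\begin{lemma}\label{lem_good}
For all $\beta<\omck$, every hyperarithmetic perfect tree $P$ has a hyperarithmetic $\beta$-good subtree.
\end{lemma}

\begin{proof}
Say $P\leT\emptyset^{(\gamma)}$. Let $\alpha>\beta,\gamma$ be an infinite computable power of $\w$. Then $\gamma+\beta+\alpha=\alpha=2\alpha$. Let $B=\emptyset_{(2\alpha)}=\emptyset^{(\alpha+1)}$. The two constructions give a $B''$-computable perfect tree $Q$ whose paths $G$ are dominated over $B$ and satisfy $G^{(\alpha+1)}\eqT G\oplus B$.

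Let $X=P(G)$ for such a $G$. Then $X\oplus B\eqT G\oplus B$, so $X$ is dominated over $B$. Also $X\leT G^{(\gamma)}$, so $(X^{(\beta)})^{(\alpha+1)}\leT G^{(\alpha+1)}\leT X\oplus B$. Hence $P\circ Q$ is $\beta$-good.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_tree}]
Take $S$ and $f$ from Lemma~\ref{lem_singleton}, and a computable $r$ such that $\s\in S$ if and only if $r(\s)\in\OO$. The ordinals $|r(f\rest n)|$ are unbounded in $\omck$. Otherwise $f$ would be the unique path of a hyperarithmetic subtree of $S$, and so would be hyperarithmetic.

Consider the relation ``$b\in\OO$, the numbers $i$ and $i'$ are $\Delta^1_1$ indices of perfect trees, and the second tree is a $|b|$-good subtree of the first''. It is $\Pi^1_1$, because the quantifier over $\alpha$ is a number quantifier over $\OO$, and iterated jumps are $\Delta^1_1$ uniformly in a notation. By Lemma~\ref{lem_good} and $\Pi^1_1$ uniformisation, a partial function with $\Pi^1_1$ graph chooses $i'$ from $b$ and $i$.

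Let $P_{\seq{}}$ be the identity. For $\s k\in S$, let $P_{\s k}$ be the chosen $|r(\s k)|$-good subtree of $(P_\s)^k$. The map taking $\s\in S$ to the index of $P_\s$ has $\Pi^1_1$ graph. So the tree $T$ of Lemma~\ref{lem_scheme} is $\Pi^1_1$, and $\OO$ computes the trees $P_\s$ uniformly. That lemma now gives (1) and (2). The set $X$ is a path of $\beta$-good trees for arbitrarily large $\beta<\omck$, which gives (3).
\end{proof}

\section{Lower cones and the upper bound}

Taking $B=\emptyset$ in Theorem~\ref{thm_graphs}, we obtain the following.

\begin{theorem}\label{thm_hif}
Let $T\subseteq2^{<\w}$ be a $\Pi^1_1$ tree with countably many paths, all of hyperimmune-free degree. Then the class of sets which are computable in some path of $T$ is omissible.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm_cones}]
For (1), apply Theorem~\ref{thm_hif} to the tree of initial segments of a set in the given degree.

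For (2), take $S$ and $f$ from Lemma~\ref{lem_singleton}. Let $P_{\seq{}}$ be the identity. Let $P_{\s k}$ be the computable subtree of $(P_\s)^k$ given by the Miller--Martin construction for $e=|\s|$ and $B=\emptyset$. Indices for these trees are computed by $\emptyset''$. Let $T$ and $X$ be as in Lemma~\ref{lem_scheme}. Then $T$ is $\Pi^1_1$, the degree of $X$ is hyperimmune-free, and $Z\leT f\leT X\oplus\emptyset''$. The other paths of $T$ are computable. By Theorem~\ref{thm_hif}, the cone below $X$ is omissible.
\end{proof}

The next lemma is the category counterpart of an argument for co-null spectra due to Kalimullin and Nies, and to Greenberg, Montalb\'an and Slaman; see \cite{GMS11}.

\begin{lemma}\label{lem_generic}
Suppose that the spectrum of $\MM$ is co-meagre. Then there is an $e^*$ such that $\Phi_{e^*}(H)\cong\MM$ for co-meagrely many $H$, and the spectrum is lightface $\Sigma^1_1$.
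\end{lemma}

\begin{proof}
One of the Borel classes $\{H:\Phi_e(H)\cong\MM\}$ is co-meagre among the extensions of some string $p$. Let $\Phi_{e^*}(H)=\Phi_e(pH)$. Then $Y$ is in the spectrum if and only if for some $i$ we have $\Phi_i(Y)\cong\Phi_{e^*}(H)$ for co-meagrely many $H$. Category quantifiers preserve $\Sigma^1_1$ \cite{Kec73}.
\end{proof}

Within the hyperarithmetic hyperimmune-free degrees, this is the only restriction.

\begin{corollary}
Let $\CC$ be a nonempty class of hyperarithmetic sets of hyperimmune-free degree, closed downwards under $\leT$. Then $\CC$ is omissible if and only if it is $\Pi^1_1$.
\end{corollary}

\begin{proof}
One direction is Lemma~\ref{lem_generic}. For the other, apply Theorem~\ref{thm_hif} to the tree consisting of all strings $0^n$, and all strings $0^n1\s$ such that $n$ is a $\Delta^1_1$ index of a member of $\CC$ extending $\s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_bound}]
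Let $\CC$ be the class of sets omitted by $\MM$. By Lemma~\ref{lem_generic} and Gandy's basis theorem, $\MM$ has a copy $\NN\leT\OO$ with $\w_1^\NN=\omck$. By Nadel's bound on Scott rank \cite{Nad74}, a countable structure is isomorphic to $\NN$ as soon as it is back-and-forth equivalent to $\NN$ at level $\omck+\w$. This ordinal is $\OO$-computable, so $\CC$ is $\Delta^1_1(\OO)$. As $\CC$ is countable, the effective perfect set theorem shows that its members are hyperarithmetic in $\OO$. By $\Sigma^1_1$ bounding relative to $\OO$, they are all computable in a single $Z\leh\OO$.

Since $\CC$ is $\Pi^1_1$, there are trees $S^X$, uniformly computable in $X$, such that $X\in\CC$ if and only if $S^X$ is well-founded. Let $X\in\CC$. If $\w_1^X>\omck$ then $\OO\leh X$. Otherwise the rank of $S^X$ is a computable ordinal $\gamma$. The class of $Y$ such that $S^Y$ has rank at most $\gamma$ is then countable and $\Delta^1_1$, so $X$ is hyperarithmetic.
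\end{proof}

\section{Levels of the hyperarithmetic hierarchy}

Theorems \ref{thm_levels} and \ref{thm_closure} rest on the following statement.

\begin{theorem}\label{thm_pair}
Let $\kappa$ be an infinite computable power of $\w$. Suppose that $\MM$ has co-meagre spectrum and omits a set $A\geT\emptyset^{(\kappa)}$. Then $\MM$ omits two sets $G_0$ and $G_1$ such that $A^{(\kappa\cdot\w)}\leT G_0\oplus G_1$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm_closure}]
Let $\kappa$ be the greatest power of $\w$ with $\kappa\le\beta$, so that $\kappa\cdot\w=\beta\cdot\w$. Apply Theorem~\ref{thm_pair} to $A=X\oplus\emptyset^{(\kappa)}$, and use the closure of $\II$ under join.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_levels}]
The ideals $\II_1$, $\II_2$ and $\II_\w$ are omissible by \cite{Sla98,Weh98}, \cite{Kal08a} and \cite{HT} respectively. For $3\le\lambda<\w$, the ideal $\II_\lambda$ is not omissible \cite{ACK}.

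Let $\lambda=\w^\gamma$ with $\gamma$ a limit. We follow \cite{GMS13}. Apply Corollary~\ref{cor_union} to $\lambda$ and $T=\{0^n:n<\w\}$. Every $Y\notin\II_\lambda$ computes a copy of the resulting structure. If $Y\leT\emptyset^{(\beta)}$ with $\beta<\lambda$, choose an infinite power $\alpha$ of $\w$ with $\beta<\alpha<\lambda$. Then $Y_{(2\alpha)}\eqT\emptyset_{(2\alpha)}$, so $Y$ is omitted.

For any other $\lambda>\w$ there is some $\gamma\ge1$ with $\w^\gamma<\lambda\le\w^{\gamma+1}$. Then $\II_\lambda$ contains $\emptyset^{(\w^\gamma)}$ but not $\emptyset^{(\w^{\gamma+1})}$, and Theorem~\ref{thm_closure} applies.
\end{proof}

\subsection{Discussion}

Fix $\kappa$, $\MM$ and $A$ as in Theorem~\ref{thm_pair}, and from now on let $\lambda=\kappa\cdot\w$. We may assume that $\MM$ is a graph on $\w$. We identify ordinals with their notations in a fixed computable well-ordering longer than $\lambda$, on which the ordinal arithmetic we use is computable.

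We build generic sets $G_0$ and $G_1$ so that any copy of $\MM$ which one of them computes has an $A$-computable copy. Copying arguments of this kind were used for lower cones in \cite{Kal08b,ACK}; here we have to undo $\lambda$ many jumps. The point is that the back-and-forth types of $\MM$ at level $\xi$ can be handled with about $2\xi$ jumps, and $A^{(\xi)}$ has more than that at every $\xi<\lambda$. No arithmetic oracle has this advantage at all finite levels, which is the gap exploited in \cite{HT}.

The construction is a workers argument in the tradition of Harrington, Ash and Knight (see \cite{Kni90,AK00}), and the use of a game is suggested by Montalb\'an's game metatheorem \cite{Mon}. Since $A$ need not compute the back-and-forth relations at all the levels involved, we prove what we need directly.

\subsection{Names for types}

Let $\NN_e^H$ be the graph on $\w$ computed by $\Phi_e(H)$, if there is one. Any assertion about $\NN_e^H$ includes the assertion that it is defined. Fix $e^*$ as in Lemma~\ref{lem_generic}.

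A string $p$ \emph{forces} a Borel property of $H$ if co-meagrely many $H\supset p$ have the property. If $p$ forces a countable disjunction, then some extension of $p$ forces one of the disjuncts. Forcing a $\Pi^0_\beta$ property is a $\Pi^0_\beta$ relation, uniformly, and also in the presence of set parameters \cite{Kec73}.

Tuples may have repeated entries. For tuples of the same length in two graphs, $\bar a\sim_0\bar b$ means that they satisfy the same atomic formulas, including equalities. We let $\bar a\sim_{\xi+1}\bar b$ if for every $\bar c$ there is a $\bar d$ with $\bar a\bar c\sim_\xi\bar b\bar d$, and vice versa. At limits we take intersections. These equivalence relations become finer as $\xi$ grows. They are preserved by re-indexing, that is, by passing from $\bar a$ to $\bar a\circ h$ for any map $h\colon m\to|\bar a|$. The relation $(\NN_e^H,\bar a)\sim_\xi(\NN_i^K,\bar b)$ is uniformly $\Pi^0_{2\xi+2}$.

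We will copy infinitely many graphs at once, so we use \emph{sorted tuples}: finite sequences $\bar c$ from $\w\times\MM$. The first coordinate of an entry is its \emph{sort}, and $\bar c[j]$ is the tuple in $\MM$ formed by the entries of sort $j$. We let $\bar c\sim_\xi\bar d$ if they have the same sequence of sorts and $\bar c[j]\sim_\xi\bar d[j]$ for all $j$. The back-and-forth property is inherited sort by sort.

A \emph{name} is a pair $s=(p,\bar a)$, where $p$ is a string and $\bar a$ is a tuple from $\w\times\w$. We write $|s|=|\bar a|$, $s\circ h=(p,\bar a\circ h)$ and $s\rest m=(p,\bar a\rest m)$. We say that $s$ is a \emph{$\xi$-name} for $\bar c$ if $\bar a$ and $\bar c$ have the same sequence of sorts and, for all $j$, the string $p$ forces $(\NN_{e^*}^H,\bar a[j])\sim_\xi(\MM,\bar c[j])$. The empty string forces $\NN_{e^*}^H\cong\MM$, so each sorted tuple has a name which is a $\xi$-name for it for all $\xi$. We write:
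\begin{itemize}
\item $s\approx_\xi t$ if $s$ and $t$ are $\xi$-names for a common sorted tuple;
\item $s\preceq_\xi t$ if $|s|\le|t|$ and $s\approx_\xi t\rest|s|$;
\item $q\Vdash(e,\bar b)\sim_\xi s[j]$ if $s$ is a $\xi$-name for some $\bar c$ and $q$ forces $(\NN_e^H,\bar b)\sim_\xi(\MM,\bar c[j])$.
\end{itemize}

These relations can be expressed without mentioning $\MM$. By the Kuratowski--Ulam theorem, $(p,\bar a)\approx_\xi(q,\bar b)$ if and only if the sorts agree and, for co-meagrely many pairs $H\supset p$, $K\supset q$, we have $(\NN_{e^*}^H,\bar a[j])\sim_\xi(\NN_{e^*}^K,\bar b[j])$ for all $j$. Also, $s$ is a $\xi$-name if and only if $s\approx_\xi s$. The third relation is treated in the same way as the first. So all of them are uniformly $\Pi^0_{2\xi+2}$, and $\emptyset^{(2\xi+4)}$ decides them, as well as existential questions about them.

For $\beta<\alpha<\lambda$, say that $\beta$ \emph{sees} $\alpha$ if $2\alpha+6\le\kappa+\beta$. In that case $A^{(\beta)}$, which uniformly computes $\emptyset^{(\kappa+\beta)}$, decides all such questions for all $\xi\le\alpha+1$. If $\beta$ sees $\alpha$ and $\beta\le\beta'<\alpha'\le\alpha$, then $\beta'$ sees $\alpha'$.

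\begin{lemma}\label{lem_extend}
Let $\eta<\zeta$, let $t$ be a $\zeta$-name, and let $w$ be an $(\eta+1)$-name.
\begin{enumerate}
\item If $w\circ g\approx_{\eta+1}t$, then there is a $\zeta$-name $s$ with $s\circ g\approx_\zeta t$ and $s\approx_\eta w$.
\item If $w\rest m\approx_{\eta+1}t\rest m$, then there are a $\zeta$-name $u$ and a map $h\colon|t|\to|u|$, which is the identity on $m$, such that $u\circ h\approx_\zeta t$ and $w\preceq_\eta u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t$ be a $\zeta$-name for $\bar c$, and let $w$ be an $(\eta+1)$-name for $\bar b$.

(1) Since $\bar b\circ g\sim_{\eta+1}\bar c$, there is a $\bar d$ with $(\bar b\circ g)\,\bar b\sim_\eta\bar c\,\bar d$. Equalities are preserved, so $\bar d\circ g=\bar c$. Let $s$ be a $\zeta$-name for $\bar d$.

(2) Write $\bar c=\bar c_0\bar c_1$ with $|\bar c_0|=m$. There is a $\bar d$ with $\bar b\sim_\eta\bar c_0\bar d$. Let $u$ be a $\zeta$-name for $\bar c_0\bar d\bar c_1$.
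\end{proof}

\subsection{Inverting strategies}

Let $\bar\xi=\seq{\xi_n}$ be a computable non-decreasing sequence of ordinals below $\lambda$, and let $s_0$ be a $(\xi_0+1)$-name. Round $n$ of the \emph{$\bar\xi$-game from $s_0$} starts at a \emph{position} $s_n$ and runs as follows.
\begin{itemize}
\item Player I plays a $(\xi_{n+1}+1)$-name $t_n$ with $s_n\preceq_{\xi_n}t_n$.
\item Player II plays a $(\xi_{n+1}+1)$-name $s_{n+1}$ with $|s_{n+1}|>|s_n|$, and a map $h_n\colon|t_n|\to|s_{n+1}|$ which is the identity on $|s_n|$, such that $s_{n+1}\circ h_n\approx_{\xi_{n+1}+1}t_n$.
\end{itemize}
So I asks for an extension, and II decides where to put it and may add further elements. Both players always have legal moves, and $s_n\preceq_{\xi_n}s_{n+1}$. An infinite play therefore assigns a sort to every natural number, and truth values for equality and adjacency to every pair of numbers of the same sort. This assignment is the \emph{result} of the play. When $\bar\xi$ is constant with value $\xi$, we speak of the \emph{$\xi$-game}.

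A \emph{strategy} is a program which, given the moves of $n$ rounds in which it has been followed, computes a legal move $t_n$ with oracle $A^{(\xi_n)}$. If $s_0\approx_{\xi_0}s_0'$, then the games from $s_0$ and from $s_0'$ have the same strategies, with the same results. A strategy \emph{refines} another, possibly for a different game, if every result of a play following the first is the result of some play following the second.

\begin{proposition}\label{prop_invert}
Suppose that $\beta$ sees $\alpha$. From $\beta$, $\alpha$, an $(\alpha+1)$-name $s$ and an arbitrary program $F$, we can compute a strategy $\Inv^\alpha_\beta(s,F)$ for the $\beta$-game from $s$. If $F$ is a strategy for the $\alpha$-game from $s$, then $\Inv^\alpha_\beta(s,F)$ refines $F$.
\end{proposition}

It matters that the output is a strategy even when $F$ is not, as this is what allows us to use the recursion theorem. The proof is split into two lemmas.

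\begin{lemma}\label{lem_simulate}
Suppose that $\bar\xi$ is constant with $\alpha=\xi_0+1$, or is strictly increasing with limit $\alpha$, and that $\xi_0$ sees $\alpha$. From these data, an $(\alpha+1)$-name $s$ and an arbitrary program $F$, we can compute a strategy for the $\bar\xi$-game from $s$. It refines $F$ if $F$ is a strategy for the $\alpha$-game from $s$.
\end{lemma}

\begin{proof}
In both cases $A^{(\alpha)}$ is the pointwise limit of sets $C_n$ which are uniformly computable in $A^{(\xi_n)}$. Let $\pi$ be a finite play of the $\alpha$-game from $s$. Run $F$ on $\pi$ for $n$ steps with oracle $C_n$. Let $F_n(\pi)$ be the output if it is a legal move, and otherwise let $F_n(\pi)$ be the last position of $\pi$, which is always a legal move. Since $\xi_n$ sees $\alpha$, the function $F_n$ is uniformly computable in $A^{(\xi_n)}$, and so are the searches below. If $F$ is a strategy and $\pi$ follows it, then $F_n(\pi)=F(\pi)$ for almost all $n$.

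Denote the positions of the $\bar\xi$-game by $r_n$. Before round $n$ we hold a finite play $\pi_n$ of the $\alpha$-game, with positions $s=s_0,\dots,s_k$ and moves $t_0,\dots,t_{k-1}$ of I, such that $s_k\approx_{\xi_n}r_n$. Initially $k=0$. Let $\pi_n\rest i$ consist of the first $i$ rounds of $\pi_n$.

Let $i\le k$ be least such that $i=k$ or $t_i\ne F_n(\pi_n\rest i)$, and let $t=F_n(\pi_n\rest i)$. We have $s_i\preceq_\alpha t$, $s_i\preceq_\alpha s_k$ and $\xi_n+1\le\alpha$. By Lemma~\ref{lem_extend}(2) we can find an $(\alpha+1)$-name $u$ and a map $h$, the identity on $|s_i|$, with
\[ u\circ h\approx_{\alpha+1}t\qquad\text{and}\qquad s_k\preceq_{\xi_n}u. \]
We play $u$, which is legal at $r_n$. Suppose that II replies with $r_{n+1}$ and $g$. By Lemma~\ref{lem_extend}(1) we can find an $(\alpha+1)$-name $s'$ with
\[ s'\circ g\approx_{\alpha+1}u\qquad\text{and}\qquad s'\approx_{\xi_{n+1}}r_{n+1}. \]
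Then $(s',g\circ h)$ is a legal reply to $t$ after $\pi_n\rest i$. Let $\pi_{n+1}$ be $\pi_n\rest i$ followed by this round. This defines a strategy, whatever $F$ is.

Now let $F$ be a strategy, and consider an infinite play. We show by induction on $i$ that $\pi_n\rest i$ is eventually defined and constant, with a value $\pi$ which follows $F$. Given this for $i$, take $n$ so large that from $n$ onwards $\pi_n\rest i=\pi$, and $F_n$ agrees with $F$ on $\pi$ and its initial segments. Then $\pi_{n+1}$ has more than $i$ rounds, its move $t_i$ is $F(\pi)$, and its first $i+1$ rounds are never altered again.

So the plays $\pi_n$ converge to an infinite play which follows $F$. Each of its positions is $\approx_0$-equivalent to some $r_n$. Hence the two plays have the same result.
\end{proof}

\begin{lemma}\label{lem_chain}
Let $\bar\xi$ be strictly increasing, and suppose that maps $\Inv^{\xi_{n+1}}_{\xi_n}$ as in Proposition~\ref{prop_invert} are given uniformly in $n$. From a strategy $F$ for the $\bar\xi$-game from $s$, we can compute a strategy for the $\xi_0$-game from $s$ which refines $F$.
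\end{lemma}

\begin{proof}
Let $\pi$ be a play of $n$ rounds which follows $F$, with last position $s_n$. Let $t=F(\pi)$ and $w=t\rest|s_n|$. So $w$ is a $(\xi_{n+1}+1)$-name, and $w\approx_{\xi_n}s_n$. By the recursion theorem we define programs $D_\pi$ and $E_\pi$, computably in $\pi$.
\begin{itemize}
\item $D_\pi$ is for the $\xi_n$-game from $s_n$. It uses its oracle to compute $w$, and then follows $\Inv^{\xi_{n+1}}_{\xi_n}(w,E_\pi)$.
\item $E_\pi$ is for the $\xi_{n+1}$-game from $w$. It first plays $t$. The reply of II is also a legal reply to $t$ in round $n$ of the $\bar\xi$-game, and so extends $\pi$ to a play $\pi'$ of $n+1$ rounds. From then on $E_\pi$ follows $D_{\pi'}$.
\end{itemize}
The maps $\Inv$ always return strategies, so each $D_\pi$ is a strategy. It follows that each $E_\pi$ is a strategy, and hence that $D_\pi$ refines $E_\pi$. So every result of $D_\pi$ is a result of $D_{\pi'}$ for some one-round extension $\pi'$ of $\pi$ which follows $F$.

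Starting with a result $R$ of $D_{\seq{}}$ and iterating, we get an infinite play which follows $F$ and all of whose positions agree with $R$. The result of this play is $R$. So $D_{\seq{}}$ refines $F$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_invert}]
We use effective transfinite recursion on $\alpha$. If $\alpha=\gamma+1$, then Lemma~\ref{lem_simulate} gives a strategy for the $\gamma$-game, and if $\beta<\gamma$ we apply $\Inv^\gamma_\beta$ to it. If $\alpha$ is a limit, choose effectively a strictly increasing sequence $\bar\xi$ with $\xi_0=\beta$ and limit $\alpha$. Apply Lemma~\ref{lem_simulate}, and then Lemma~\ref{lem_chain}. The maps which the latter needs are available because $\xi_n$ sees $\xi_{n+1}$ and $\xi_{n+1}<\alpha$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm_pair}}

Let $\mu_{2n}=\kappa\cdot n$ and $\mu_{2n+1}=\kappa\cdot n+6$. This sequence increases from $0$ to $\lambda$. Each $\mu_n$ sees $\mu_{n+1}$, since
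\[ 2\mu_{2n+1}+6=\kappa\cdot n+18<\kappa+\mu_{2n}\quad\text{and}\quad 2\mu_{2n+2}+6=\kappa\cdot(n+1)+6=\kappa+\mu_{2n+1}. \]
Let $C=\{\seq{m,x}:x\in A^{(\mu_m)}\}$, where $\seq{m,x}\ge m$. Then $C\eqT A^{(\lambda)}$, and $C(n)$ is uniformly computable in $A^{(\mu_n)}$.

\subsubsection{Construction}

We describe a strategy $F$ for the $\bar\mu$-game from a name of length~$0$. As it plays, it builds initial segments $p_0$ and $p_1$ of $G_0$ and $G_1$, which start out empty. Except in step (4), whenever we extend one of these strings we append the same bits to the other.

The sort $j=2e+i$, where $i<2$, is used to copy $\NN_e^{G_i}$. It is first considered in round~$j$, and from then on it is either \emph{active} or, permanently, \emph{discarded}. For each active $j$ we keep a tuple $\bar a^j$ of numbers. At the end of round $n$ we will have
\begin{equation}\label{eq_inv}\tag{$\dagger$}
p_i\Vdash(e,\bar a^j)\sim_{\mu_{n+1}+1}t_n[j]\qquad\text{for every active }j=2e+i.
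\end{equation}

In round $n$, at position $s_n$, we do the following.
\begin{enumerate}
\item Let $n=2e+i$. If some extension of $p_i$ forces $\NN_e^H\sim_{\mu_n+1}\MM$, pass to such an extension and make $n$ active, with $\bar a^n$ empty. Otherwise discard $n$.
\item Treat each active $j=2e+i$ in turn.
\begin{enumerate}
\item If $j<n$, the map $h_{n-1}$ assigns to each entry of $\bar a^j$ a place of sort $j$ in $s_n$. Find a tuple $\bar b^j$, indexed by the places of sort $j$ in $s_n$ and having the entries of $\bar a^j$ at their assigned places, and extend $p_i$, so that $p_i\Vdash(e,\bar b^j)\sim_{\mu_n}s_n[j]$.
\item Redefine $\bar a^j$ to be $\bar b^j$ followed by $0,1,\dots,n$. If there are $q\supseteq p_i$ and a name $u^j$ with $q\Vdash(e,\bar a^j)\sim_{\mu_{n+1}+1}u^j[j]$, extend $p_i$ to such a $q$. Otherwise discard $j$.
\end{enumerate}
\item For each $i<2$ and $m,k\le n$ in turn, if $p_i$ has an extension in the $\emptyset^{(\mu_m)}$-c.e.\ set of strings with index $k$, pass to such an extension.
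\item Append $C(n)$ to $p_0$, and $1-C(n)$ to $p_1$.
\item Play a $(\mu_{n+1}+1)$-name $t_n$ such that $s_n\preceq_{\mu_n}t_n$ and \eqref{eq_inv} holds.
\end{enumerate}

The search in (2a) succeeds. Let $s_n$ be a $(\mu_n+1)$-name for $\bar c$. By step (1), or by \eqref{eq_inv} for round $n-1$ and the rule for II's reply, $p_i$ forces that $\bar a^j$ in $\NN_e^H$ is $\sim_{\mu_n+1}$-equivalent to the entries of $\bar c[j]$ at the assigned places. As in Lemma~\ref{lem_extend}(1), it therefore forces that some tuple with the entries of $\bar a^j$ at these places is $\sim_{\mu_n}$-equivalent to $\bar c[j]$. Some extension of $p_i$ forces this of one particular tuple.

The search in (5) also succeeds. For each $j$ which is still active, let $\bar d^j$ be the sort-$j$ part of a tuple for which $u^j$ is a $(\mu_{n+1}+1)$-name. The first $|\bar b^j|$ entries of $\bar d^j$ are $\sim_{\mu_n}$-equivalent to $\bar c[j]$, since both are forced to be equivalent to $\bar b^j$. Substitute these entries for $\bar c[j]$ in $\bar c$, and append the other entries of $\bar d^j$ with sort $j$. A $(\mu_{n+1}+1)$-name for the resulting sorted tuple is as required.

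Since $\mu_n$ sees $\mu_{n+1}$, the oracle $A^{(\mu_n)}$ answers all the questions asked in round~$n$. So $F$ is a strategy.

\subsubsection{Verification}

By Proposition~\ref{prop_invert} and Lemma~\ref{lem_chain}, some strategy for the $0$-game refines $F$. It uses the oracle $A$, and $A$ can also find legal moves for II in that game. So it has an $A$-computable result $R$. Fix a play which follows $F$ and has result $R$, and let $G_0$ and $G_1$ be the sets built during this play.

The sets $G_0$ and $G_1$ differ exactly at the places added in step (4), and at these places $G_0$ spells out $C$. So $A^{(\lambda)}\leT G_0\oplus G_1$.

By step (3), each $G_i$ meets or avoids every set of strings which is c.e.\ in some $\emptyset^{(\beta)}$ with $\beta<\lambda$. Hence $G_i$ lies in no meagre class which is lightface $\Sigma^0_\beta$ for some $\beta<\lambda$.

Suppose, for a contradiction, that $\NN_e^{G_i}\cong\MM$. Let $j=2e+i$.

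First suppose that $j$ is discarded. Then there are $p\subset G_i$, $\zeta<\lambda$ and a tuple $\bar a$, possibly empty, such that no extension of $p$ forces $(\NN_e^H,\bar a)\sim_\zeta(\MM,\bar c)$ for any $\bar c$. So the class
\[ \{H\supset p \,:\, (\NN_e^H,\bar a)\sim_\zeta(\MM,\bar c)\text{ for some }\bar c\} \]
is meagre, and it contains $G_i$. But $H\supset p$ is in this class if and only if there is a $\zeta$-name $(q,\bar d)$ such that $(\NN_e^H,\bar a)\sim_\zeta(\NN_{e^*}^K,\bar d[j])$ for co-meagrely many $K\supset q$. So the class is $\Sigma^0_{2\zeta+3}$, which contradicts the genericity of $G_i$.

So $j$ is active from round $j$ onwards. Since $h_n$ is the identity on $|s_n|$, the tuple $\bar b^j$ of round $n+1$ extends that of round $n$; it also contains $0,\dots,n$. The union of these tuples is thus a map $\phi$ from the set of numbers of sort $j$ onto $\w$. The atomic type of each $\bar b^j$ in $\NN_e^{G_i}$ is determined by a finite initial segment of $G_i$, so it is the type which was forced in step (2a). Hence $R$ declares $x$ and $y$ to be equal, or adjacent, exactly when $\phi(x)$ and $\phi(y)$ are equal, or adjacent, in $\NN_e^{G_i}$.

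It follows that the sort-$j$ part of $R$, modulo its equality relation, is isomorphic to $\NN_e^{G_i}$, and so to $\MM$. Taking least representatives, we get an $A$-computable copy of $\MM$. This contradicts the assumption that $\MM$ omits $A$. So $\MM$ omits both $G_0$ and $G_1$, and Theorem~\ref{thm_pair} is proved. \qed

\end{document}
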